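\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\hd}{\dim_{\mathcal H}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\title[Partition optimization without Fourier integral operators]
{Microlocal partition optimization \\ without Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the microlocal partition optimization theorem of Greenleaf, Iosevich and Taylor on configuration sets with nonempty interior. Writing the frequency variable as a sum of two variables reduces the geometric form of the theorem to one elementary oscillatory integral estimate. Each application then needs only the rank of a matrix at a single point. We recover their results on congruence and similarity classes of triangles, and lower their thresholds for pairs of ratios of distances and for areas in pentagons. We also show that their statement on triples of areas in quadrilaterals is false.
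\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary route to the results of Greenleaf, Iosevich and Taylor \cite{GIT24} on configurations in thin sets. Numbered references to that work are to its revision of February 16, 2024.

The model result is due to Mattila and Sj\"olin \cite{MS99}: the distances determined by a compact set $E\subset\R^d$ fill an interval once $\hd E>(d+1)/2$. In \cite{GIT21,GIT22} the distance is replaced by a smooth map $\Phi$ of $k$ points, with values in $\R^p$. The points are split into two groups, and the density of the configuration measure is written in terms of a generalized Radon transform from one group to the other. The main theorem of \cite{GIT24}, \emph{microlocal partition optimization}, allows the splitting to depend on the frequency.

That theorem has two forms. The \emph{operator form} \cite[Thm.~2.6]{GIT24} takes Sobolev bounds for the Radon transforms as a hypothesis. The \emph{geometric form} \cite[Thm.~2.6, Rem.~2.7]{GIT24}, which is the one used in the applications, assumes only a rank condition and obtains the bounds from H\"ormander's theory of Fourier integral operators \cite{Hor71}. The recent extensions \cite{Pham26,GPPP26} also rely on that theory.

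Our purpose is to prove both forms directly. For the geometric form, Theorem \ref{thm rank}, we write the frequency as $\tau=u+v$ and attach $u$ to one group of points and $v$ to the other. The rank condition becomes a condition on an ordinary mixed Hessian, and integration by parts, Schur's test and Sobolev's inequality finish the proof. No Fourier integral or pseudodifferential operators appear, and the double fibration hypothesis of \cite{GIT24} is not needed. For the operator form, Theorem \ref{thm op}, we keep the Sobolev duality of the original proof but need none of the auxiliary results that it takes from \cite{GIT22}.

The ingredients are classical. The $L^2$ bound for oscillatory integrals is H\"ormander's \cite{Hor73}, and we include its proof. The substitution $\tau=u+v$ is an additive, vector-valued variant of the device of adding one variable on each side, used for scalar defining functions in \cite[Ch.~8, \S7]{SS11}. The matrix in our rank condition extends the Phong--Stein rotational curvature matrix, and appears for $k=2$ in \cite{GPPP26}. Dyadic estimates against Frostman measures were used for such problems in \cite{EIT11}, and uniform convergence of mollified densities in \cite{PRA22}.

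We now state the applications.

\medskip
\emph{Areas of triangles in the plane.} Write $|xyz|$ for the area of the triangle with vertices $x,y,z$.

\begin{theorem}\label{thm areas}
(a) Let $E\subset\R^2$ be compact with $\hd E>3/2$. For every $x\in\R^2$ and $n\ge1$, the set
\[
\big\{(|xy_0y_1|,|xy_1y_2|,\dots,|xy_{n-1}y_n|):y_0,\dots,y_n\in E\big\}
\]
has nonempty interior in $\R^n$.

(b) There is a compact $E\subset\R^2$ with $\hd E=2$ for which
\[
\big\{(|xyz|,|xzw|,|xyw|):x,y,z,w\in E\big\}
\]
has empty interior in $\R^3$.
\end{theorem}

For $x\in E$, the case $n=2$ of (a) gives \cite[Thm.~1.1(i)]{GIT24}, and the case $n=3$ gives \cite[Thm.~1.1(iii)]{GIT24} with $3/2$ in place of $9/5$. Part (b) shows that \cite[Thm.~1.1(ii)]{GIT24}, which asserts nonempty interior when $\hd E>7/4$, is false at every threshold. The set in (b) does have positive measure in that range \cite{McD21,GM22}.

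\medskip
\emph{Pairs of ratios of distances.} The next result lowers the threshold $(3d+1)/4$ of \cite[Thm.~1.2]{GIT24}.

\begin{theorem}\label{thm ratios}
Let $d\ge2$, and let $E\subset\R^d$ be compact with $\hd E>(d+1)/2$. Then the pairs
\[
\left(\frac{|x-y|}{|z-w|},\ \frac{|x-w|}{|z-y|}\right),\qquad x,y,z,w\in E,\quad z\ne w,\ z\ne y,
\]
form a set with nonempty interior in $\R^2$.
\end{theorem}

\emph{Congruence and similarity classes of triangles.} The last two statements are \cite[Thms.~1.3, 1.4]{GIT24}. The first is due to Palsson and Romero Acosta \cite{PRA21}.

\begin{theorem}\label{thm cong}
Let $d\ge4$, and let $E\subset\R^d$ be compact with $\hd E>(2d+3)/3$. Then the vectors $(|x-y|,|x-z|,|y-z|)$, with $x,y,z\in E$, form a set with nonempty interior in $\R^3$.
\end{theorem}

\begin{theorem}\label{thm sim}
Let $d\ge3$, and let $E\subset\R^d$ be compact with $\hd E>(2d+2)/3$. Then the points $[\,|x-y|:|x-z|:|y-z|\,]$, with $x,y,z\in E$ distinct, form a set with nonempty interior in $\R\mathbb P^2$.
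\end{theorem}

The general theorems are proved in Sec.~\ref{sec general}, and the applications in Secs.~\ref{sec areas}--\ref{sec sim}.

\section{$k$-point configuration sets}\label{sec general}

Call a nonzero, compactly supported, finite Borel measure \emph{$s$-Frostman} if it gives mass $O(r^s)$ to balls of radius $r\le1$. By Frostman's lemma \cite[Thm.~2.7]{Mat15}, a compact set $E$ carries such a measure for every $s<\hd E$. Under products of measures the exponents add.

All our arguments are local, so configurations on manifolds are covered by working in coordinates. Let $x=(x^1,\dots,x^k)$ with $x^i\in\R^{d_i}$, and let $\Phi(x)\in\R^p$ be smooth. A \emph{partition} $\sigma=(L|R)$ splits the $k$ points into two nonempty groups $x_L\in\R^{d_L}$ and $x_R\in\R^{d_R}$. Given $s_i$-Frostman measures $\mu_i$ on $\R^{d_i}$, put $\mu=\mu_1\times\dots\times\mu_k=\mu_L\times\mu_R$, and let $s_L,s_R$ be the exponents of the two factors. For $\tau\in\R^p$, define the $(d_L+p)\times(d_R+p)$ matrix
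\[
B_\sigma(x,\tau)=\begin{bmatrix}
\partial_{x_L}\partial_{x_R}(\tau\cdot\Phi)&(\partial_{x_L}\Phi)^T\\
\partial_{x_R}\Phi&0
\end{bmatrix}.
\]

\begin{theorem}[Geometric form]\label{thm rank}
Let $\Phi$ be smooth near a point $x_0\in\supp\mu$. Suppose that for each $\tau\ne0$ there is a partition $\sigma$ with
\begin{equation}\label{eqn hyp}
\rank B_\sigma(x_0,\tau)>2p+\sum_{i=1}^k(d_i-s_i).
\end{equation}
Then $\Phi(V\cap\supp\mu)$ has nonempty interior for every small neighborhood $V$ of $x_0$.
\end{theorem}

To compare with \cite{GIT24}, let $\Phi$ be a submersion. The canonical relation there is parametrized by the $(d_L+d_R)$-dimensional manifold $\{(x,\tau):\Phi(x)=t,\ \tau\neq0\}$, and its left projection is $(x,\tau)\mapsto(x_L,\nabla_{x_L}(\tau\cdot\Phi))$. The kernel of the differential of this map is $\ker B_\sigma$. The projection therefore drops rank by $q=\min(d_L,d_R)+p-\rank B_\sigma$, and \eqref{eqn hyp} reads
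\[
\sum s_i>\max(d_L,d_R)+p+q .
\]
This is the threshold of \cite[Thm.~2.6]{GIT24}, with the loss $\beta=q/2$ of \cite[Rem.~2.7]{GIT24}.

\subsection{An oscillatory integral estimate}

\begin{lemma}\label{lem osc}
Let $\phi(y,z)$ be smooth and real near a point of $\R^m\times\R^n$ at which $\partial_y\partial_z\phi$ has rank $\rho\ge1$. That point has a neighborhood $W$ with the following property. If $\psi\in C_c^\infty(W)$, $\alpha$ is $a$-Frostman on $\R^m$ and $\omega$ is $b$-Frostman on $\R^n$, then for $\lambda\ge1$
\[
\left|\iint e^{i\lambda\phi}\psi\,f(y)g(z)\,d\alpha(y)\,d\omega(z)\right|
\le C\lambda^{(m-a+n-b-\rho)/2}\|f\|_{L^2(\alpha)}\|g\|_{L^2(\omega)},
\]
with $C$ independent of $\lambda$, $f$ and $g$.
\end{lemma}

\begin{proof}
Put $T_\psi g(y)=\int e^{i\lambda\phi(y,z)}\psi(y,z)g(z)\,dz$. Write $z=(z',z'')$, where $z'\in\R^\rho$ corresponds to $\rho$ independent columns of $\partial_y\partial_z\phi$. On a small box $W$,
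\[
|\nabla_y\phi(y,z)-\nabla_y\phi(y,w)|\ge c|z-w|\qquad\text{whenever }z''=w'',
\]
while all $y$-derivatives of $\phi(y,z)-\phi(y,w)$ are $O(|z-w|)$. Fix $z''$, and let $S$ be the operator obtained by integrating in $z'$ only. Integrating by parts $\rho+1$ times in $y$ bounds the kernel of $S^*S$ by $C(1+\lambda|z'-w'|)^{-\rho-1}$, so $\|S\|^2\le C\lambda^{-\rho}$ by Schur's test. Since $z''$ ranges over a bounded set, Minkowski's inequality gives
\begin{equation}\label{eqn hor}
\|T_\psi g\|_{L^2(dy)}\le C\lambda^{-\rho/2}\|g\|_{L^2(dz)}.
\end{equation}

To pass to $\alpha$, use Sobolev's inequality on a ball of radius $1/\lambda$:
\[
|F(y)|^2\le C\lambda^m\sum_{|\gamma|\le m}\int_{B(y,1/\lambda)}\big|\lambda^{-|\gamma|}\partial^\gamma F\big|^2 .
\]
Integrating against $\alpha$ and using the Frostman bound, we get
\begin{equation}\label{eqn trace}
\|F\|_{L^2(\alpha)}\le C\lambda^{(m-a)/2}\sum_{|\gamma|\le m}\big\|\lambda^{-|\gamma|}\partial^\gamma F\big\|_{L^2(dy)}.
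\end{equation}
Each $\lambda^{-|\gamma|}\partial^\gamma T_\psi$ is a finite sum of operators $\lambda^{-\ell}T_{\psi_\ell}$, with $\ell\ge0$ and $\psi_\ell\in C_c^\infty(W)$ independent of $\lambda$. By \eqref{eqn hor} and \eqref{eqn trace}, every $T_\psi$ thus maps $L^2(dz)$ to $L^2(\alpha)$ with norm $O(\lambda^{(m-a-\rho)/2})$. Its transpose, $f\mapsto\int e^{i\lambda\phi}\psi f\,d\alpha$, maps $L^2(\alpha)$ to $L^2(dz)$ with the same norm. Repeating the argument in $z$ for the transpose replaces $dz$ by $\omega$, at the cost of a factor $\lambda^{(n-b)/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm rank}}

Fix a smooth $\theta$ on $\R^p$, equal to $1$ for $|\tau|\le1$ and to $0$ for $|\tau|\ge2$. The functions $\varphi_j(t)=(2\pi)^{-p}\int e^{i\tau\cdot t}\theta(2^{-j}\tau)\,d\tau$ form an approximate identity. Let $\chi\ge0$ be a smooth cutoff with $\chi(x_0)>0$ and small support in $V$. For $f(x)=\prod f_i(x^i)$ with $f_i\in L^2(\mu_i)$, set
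\[
\Lambda_j(t)=\int\varphi_j(t-\Phi(x))\,\chi(x)f(x)\,d\mu(x).
\]
We claim that, for some $\varepsilon>0$ and all $j\ge1$,
\begin{equation}\label{eqn dyadic}
\sup_t|\Lambda_j(t)-\Lambda_{j-1}(t)|\le C2^{-\varepsilon j}\prod\|f_i\|_{L^2(\mu_i)}.
\end{equation}

The theorem follows on taking $f=1$. Then $\Lambda_j=\varphi_j*\nu$, where $\nu=\Phi_*(\chi\mu)$. These continuous functions converge uniformly, and they tend to $\nu$ as distributions, so $\nu$ has a continuous density. Since $x_0\in\supp\mu$, we have $\nu\ne0$. The density is therefore positive on a nonempty open set, which lies in $\supp\nu\subset\Phi(V\cap\supp\mu)$.

To prove \eqref{eqn dyadic}, put $\lambda=2^j$ and $\eta(\tau)=\theta(\tau)-\theta(2\tau)$, so that
\begin{equation}\label{eqn diff}
\Lambda_j(t)-\Lambda_{j-1}(t)=\Big(\frac\lambda{2\pi}\Big)^p\iint e^{i\lambda\tau\cdot(t-\Phi(x))}\eta(\tau)\chi(x)f(x)\,d\tau\,d\mu(x).
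\end{equation}
Given $\tau_0\in\supp\eta$, choose $\sigma$ as in \eqref{eqn hyp} and consider the phase
\[
\phi(y,z)=-(u+v)\cdot\Phi(x),\qquad y=(x_L,u),\quad z=(x_R,v),\quad u,v\in\R^p.
\]
At $(x,u,v)=(x_0,\tau_0,0)$ its mixed Hessian $\partial_y\partial_z\phi$ is exactly $-B_\sigma(x_0,\tau_0)$, and Lemma \ref{lem osc} supplies a neighborhood of this point. By compactness we can write $\eta$ as a finite sum of smooth functions $\eta_l$ so that each amplitude
\[
\psi_l=\chi(x)\,\eta_l(u+v)\,h(v)
\]
is supported in one of these neighborhoods. Here $h$ is a bump function at $0$ with $\int h=1$, and the supports of $\chi$ and $h$ are taken small enough.

Now use $\int G(\tau)\,d\tau=\iint G(u+v)h(v)\,du\,dv$. With the partition chosen for $\eta_l$, and $f=f_Lf_R$, the contribution of $\eta_l$ to \eqref{eqn diff} becomes
\[
\Big(\frac\lambda{2\pi}\Big)^p\iint e^{i\lambda\phi}\psi_l\,\big[e^{i\lambda u\cdot t}f_L(x_L)\big]\big[e^{i\lambda v\cdot t}f_R(x_R)\big]\,d\alpha\,d\omega ,
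\]
where $\alpha=\mu_L\times du$ and $\omega=\mu_R\times dv$, with $u,v$ restricted to a fixed ball. These measures have exponents $s_L+p$ and $s_R+p$ in dimensions $d_L+p$ and $d_R+p$. The norms of the two brackets do not depend on $t$. Lemma \ref{lem osc} bounds the contribution by
\[
C\lambda^{p+\frac12\left(\sum(d_i-s_i)-\rank B_\sigma\right)}\prod\|f_i\|_{L^2(\mu_i)},
\]
and the exponent is negative by \eqref{eqn hyp}. Summing over $l$ proves \eqref{eqn dyadic}. \qed

\subsection{The operator form}

This subsection is not used in the applications. It covers arbitrary losses of derivatives, including those not predicted by the rank. Let $\Phi$ be a submersion on a product of open sets $X^i\subset\R^{d_i}$. Put $\delta_t=\delta(\Phi-t)$ and $m_\sigma=(p-\min(d_L,d_R))/2$, and let $L^2_r$ denote the Sobolev space of order $r$.

\begin{theorem}[Operator form]\label{thm op}
Let $\beta\ge0$. Suppose that each nonzero covector conormal to a level set of $\Phi$ has a conic neighborhood $\mathcal U$ and a partition $\sigma$ with the following property. For every compactly supported pseudodifferential operator $Q$ of order $0$ microsupported in $\mathcal U$, and every $r$, the operator with kernel $Q\delta_t$ is bounded from $L^2_r(\R^{d_R})$ to $L^2_{r-m_\sigma-\beta}(\R^{d_L})$, locally uniformly in $t$.

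If $E_i\subset X^i$ are compact and
\[
\sum\hd E_i>\max(d_L,d_R)+p+2\beta
\]
for each partition that occurs, then $\Phi(E_1\times\dots\times E_k)$ has nonempty interior.
\end{theorem}

With all $E_i=E$ this is \cite[Thm.~2.6]{GIT24}, which contains the local version \cite[Thm.~2.5]{GIT24}.

\begin{proof}
Take Frostman measures on the $E_i$ whose exponents satisfy the same inequalities, and fix $x_0\in\supp\mu$. Finitely many sets $\mathcal U_l$ cover the nonzero conormals at $x_0$. Choose symbols $q_l(\xi)$ of order $0$, subordinate to the fibers of the $\mathcal U_l$ over $x_0$, whose sum is $1$ for large $\xi$ in a conic neighborhood of those conormals. Let $\chi$ be a cutoff as before, and let $\tilde\chi$ be a cutoff equal to $1$ on $\supp\chi$. If $\supp\chi$ is small, then $Q_l=\tilde\chi\,q_l(D)\chi$ is microsupported in $\mathcal U_l$. Moreover $\chi\delta_t-\sum Q_l\delta_t$ is smooth, uniformly in $t$, because $\widehat{\chi\delta_t}$ decays rapidly away from the conormal directions. So $\chi\delta_t$ is a finite sum of kernels $K_t$, each satisfying, for its own partition and uniformly in $t$,
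\begin{equation}\label{eqn pair}
|\langle K_t,f\otimes g\rangle|\le C\|f\|_{L^2_a}\|g\|_{L^2_b}\qquad\text{if }a+b\ge m_\sigma+\beta .
\end{equation}

As $\mu_L$ is itself $s_L$-Frostman, the Fourier formula for the energy \cite[Thm.~3.10]{Mat15} puts it in $L^2_a$ for all $a<(s_L-d_L)/2$. Likewise $\mu_R\in L^2_b$ for all $b<(s_R-d_R)/2$. Our assumption on the exponents says precisely that we can arrange $a+b\ge m_\sigma+\beta$.

Mollify each $\mu_i$ at scale $\epsilon$, and call the product $\mu^\epsilon$. Then $\mu_L^\epsilon\to\mu_L$ in $L^2_a$ and $\mu_R^\epsilon\to\mu_R$ in $L^2_b$. By \eqref{eqn pair}, the functions $t\mapsto\langle\chi\delta_t,\mu^\epsilon\rangle$ are uniformly Cauchy as $\epsilon\to0$. They are the densities of $\Phi_*(\chi\mu^\epsilon)$, and are continuous since $\Phi$ is a submersion. Hence $\Phi_*(\chi\mu)$ has a continuous density, and we conclude as before.
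\end{proof}

\subsection{Computing the rank}

Let $\kappa$ be the rank of the bilinear form $\partial_{x_L}\partial_{x_R}(\tau\cdot\Phi)$ on $\ker\partial_{x_L}\Phi\times\ker\partial_{x_R}\Phi$. Then
\begin{equation}\label{eqn rank}
\rank B_\sigma=\rank\partial_{x_L}\Phi+\rank\partial_{x_R}\Phi+\kappa .
\end{equation}
Indeed, in bases beginning with bases of the two kernels,
\[
B_\sigma=\begin{bmatrix}M&*&0\\ *&*&A\\ 0&A'&0\end{bmatrix},
\]
where $\rank M=\kappa$, $A$ has independent rows and $A'$ has independent columns. Row and column operations using $A'$ and $A$ clear the starred blocks.

For configurations built from distances, let $N$ be the orthogonal complement of the differences of the points that make up $x_0$. Moving any of these points along $N$ leaves all distances unchanged to first order, so such motions lie in the kernels above. Also,
\begin{equation}\label{eqn log}
\partial_x\partial_y\log|x-y|=-|x-y|^{-2}I\qquad\text{on }N\times N .
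\end{equation}
From now on all the $\mu_i$ equal one $s$-Frostman measure $\mu_0$ on $E$, with $s$ above the threshold in question. As $s>1$, lines have $\mu_0$-measure zero.

\section{Areas of triangles}\label{sec areas}

\subsection{Fans of triangles}

We prove Theorem \ref{thm areas}(a) by composing operators, as was done for chains and trees of distances and dot products in \cite{BIT16,Nad22,GIT25}.

Translate so that $x=0$, and choose $a_0,\dots,a_n\in\supp\mu_0$ with $\det[a_{i-1},a_i]\ne0$ for each $i$. Let $\Phi(y,z)=\det[y,z]$. At $(a_{i-1},a_i)$ the differentials $\partial_y\Phi$ and $\partial_z\Phi$ have rank one, with kernels $\R a_i$ and $\R a_{i-1}$. The mixed Hessian of $\tau\Phi$ pairs these two vectors to $\tau\det[a_i,a_{i-1}]\ne0$. So $\rank B_{(y|z)}=3$ by \eqref{eqn rank}, and \eqref{eqn hyp} holds because $3>2+2(2-s)$.

Let $\chi_i$ be the corresponding cutoff at $(a_{i-1},a_i)$. Let $T_{i,j}(t)$ be the operator on $L^2(\mu_0)$ with kernel $\varphi_j(t-\det[y,z])\chi_i(y,z)$. It is bounded and norm continuous in $t$, and by \eqref{eqn dyadic} it converges in norm as $j\to\infty$, uniformly in $t$. Hence the continuous functions
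\[
(t_1,\dots,t_n)\mapsto\int T_{1,j}(t_1)\cdots T_{n,j}(t_n)1\,d\mu_0
\]
converge uniformly. They equal $\varphi_j^{\otimes n}*\nu$, where $\nu$ is the image of the nonzero measure $\prod_i\chi_i(y_{i-1},y_i)\,d\mu_0(y_0)\cdots d\mu_0(y_n)$ under the map $(\det[y_{i-1},y_i])_{i=1}^n$. So $\nu$ has a continuous density, and the vectors of determinants fill an open set. Taking absolute values and halving gives the areas. \qed

\begin{remark}
The proof of the case $n=2$ in \cite[Sec.~3.1]{GIT24} requires $B_\sigma$ to have rank $6$ for $\Phi=(\det[y-x,z-x],\det[z-x,w-x])$. At $\tau=(1,0)$, however, the two rows or columns belonging to $w$ have rank at most one, so $\rank B_\sigma\le5$. The argument above avoids this gap.
\end{remark}

\subsection{Triples of areas in quadrilaterals}

We use the following case of a theorem of Yavicoli \cite[Thm.~A]{Yav21}, which refines work of Keleti, Maga and M\'ath\'e. \emph{Given countably many nonzero linear functionals on $(\R^2)^4$, there is a compact $E\subset\R^2$ of Hausdorff dimension $2$ such that none of them vanishes at four distinct points of $E$.} Apply it to the first coordinates of
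\[
(w-x)-a(y-x)-b(z-x),\qquad a,b\in\mathbb Q .
\]
If the set in Theorem \ref{thm areas}(b) had an interior point, some $x,y,z,w\in E$ would make all three areas positive and rational. These four points are distinct, since any two of them are vertices of one of the three triangles. Writing $w-x=a(y-x)+b(z-x)$, we find that $|a|=|xzw|/|xyz|$ and $|b|=|xyw|/|xyz|$ are rational. This contradicts the choice of $E$. \qed

\section{Pairs of ratios of distances}

To prove Theorem \ref{thm ratios}, take
\[
\Phi=\big(\log|x-y|-\log|z-w|,\ \log|x-w|-\log|z-y|\big)
\]
at $x_0=(a,b,a,b)$, where $a\ne b$ lie in $\supp\mu_0$. Here $\dim N=d-1$. Exchanging $y$ and $w$ fixes $x_0$ and exchanges the components of $\Phi$, so we may assume $\tau_1\ne0$. Use $\sigma=(x,w\,|\,y,z)$. With $e=(a-b)/|a-b|^2$,
\[
\partial_{(x,w)}\Phi=\begin{bmatrix}e&e\\ e&-e\end{bmatrix},\qquad
\partial_{(y,z)}\Phi=\begin{bmatrix}-e&-e\\ e&-e\end{bmatrix}.
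\]
Both have rank $2$ and kernel $N\oplus N$. Only the distances $|x-y|$ and $|z-w|$ cross the partition, so by \eqref{eqn log} the mixed Hessian on the kernels is $\tau_1|a-b|^{-2}\operatorname{diag}(-I,I)$. Thus $\rank B_\sigma=2+2+2(d-1)$. Condition \eqref{eqn hyp} becomes $2d+2>4+4(d-s)$, that is, $s>(d+1)/2$. Theorem \ref{thm rank} applies, and exponentiating finishes the proof. \qed

\section{Congruence classes of triangles}

For Theorem \ref{thm cong}, take $\Phi=(\log|x-y|,\log|x-z|,\log|y-z|)$ at a noncollinear triple in $\supp\mu_0$. Now $\dim N=d-2$. After relabeling the vertices we may assume $\tau_1\ne0$, and we use $\sigma=(x\,|\,y,z)$.

The two sides at any vertex are linearly independent. So a combination $c\cdot\Phi$ is critical in a vertex exactly when the coefficients of both adjacent sides vanish. It follows that $\partial_x\Phi$ has rank $2$ and $\partial_{(y,z)}\Phi$ has rank $3$. Moving $x$ and $y$ along $N$, we get $\kappa\ge d-2$ from \eqref{eqn log}. Thus $\rank B_\sigma\ge d+3$, and \eqref{eqn hyp} holds when $d+3>6+3(d-s)$, that is, when $s>(2d+3)/3$. \qed

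\section{Similarity classes of triangles}\label{sec sim}

For Theorem \ref{thm sim}, take
\[
\Phi=\Big(\log\frac{|x-z|}{|x-y|},\ \log\frac{|y-z|}{|x-y|}\Big)
\]
at a noncollinear triple in $\supp\mu_0$, with $\sigma=(x\,|\,y,z)$. For $\tau\ne0$, the function $\tau\cdot\Phi$ is a nontrivial combination of the three logarithmic side lengths whose coefficients sum to zero. At least two coefficients are then nonzero, so every vertex has an adjacent side with nonzero coefficient. Hence $\partial_x\Phi$ and $\partial_{(y,z)}\Phi$ both have rank $2$, and \eqref{eqn log}, applied to such a side at $x$, gives $\kappa\ge d-2$.

Thus $\rank B_\sigma\ge d+2$, and \eqref{eqn hyp} holds when $d+2>4+3(d-s)$, that is, when $s>(2d+2)/3$. Triples near the chosen one consist of distinct points, and $t\mapsto[\,1:e^{t_1}:e^{t_2}\,]$ is an open map into $\R\mathbb P^2$. \qed

\end{document}
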